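\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Colorings that color the distance graphs\footnote{2020 AMS subject classification 03E35, 03E25, 14P20, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq 1$, we characterize the $\sigma$-algebraic graphs whose countable colorability implies, over ZF+DC, that of the rational distance graph on $\R^d$. The case $d=1$ decides which of these colorings yield a Vitali set. No large cardinals are used.
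\end{abstract}

\section{Introduction}

Write $\Gamma_d$ for the graph on $\R^d$ in which distinct points are adjacent when their Euclidean distance is rational. In ZFC these graphs are countably chromatic \cite{komjath}, and so is every $\sigma$-algebraic graph with no perfect clique \cite{schmerl}. Starting from an inaccessible cardinal, Zapletal \cite{distance} showed that any such graph on $\R^N$ can be colored in a model of ZF+DC which does not color $\Gamma_d$, provided that $N<d$. We replace this proviso by a necessary and sufficient condition, and remove the inaccessible.

\begin{theorem}\label{main}
Let $\Gamma$ be a $\sigma$-algebraic graph on $\R^N$ with no perfect clique, and let $d\geq1$. There is a model of ZF+DC in which $\Gamma$ is countably chromatic and $\Gamma_d$ is not, if and only if either
\begin{enumerate}
\item $d\geq 2$ and $\Gamma$ does not cover $\Gamma_d$ on any ball, or
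\item $d=1$ and $\Gamma$ does not detect $\Ez$.
\end{enumerate}
\end{theorem}

\noindent A graph is \emph{$\sigma$-algebraic} if its edge relation is a countable union of real algebraic sets with the diagonal removed. A \emph{model} is an inner model of a generic extension which contains codes for the graphs in question. A map or manifold is \emph{Nash} if it is semialgebraic and real analytic. The graph $\Gamma$ \emph{covers} a graph $\Delta$ on an open ball $U\subseteq\R^d$ if there are finitely many Nash embeddings of $U$ into $\R^N$ such that each $\Delta$-edge in $U$ is sent to a $\Gamma$-edge by at least one of them.

The relation $\Ez$ is eventual equality on $2^\omega$. A \emph{block embedding} is a map $e\colon 2^\omega\to2^\omega$ of the form $e(z)=\sigma_0^{z(0)}\sigma_1^{z(1)}\cdots$, where for each $n$ the binary strings $\sigma_n^0,\sigma_n^1$ are distinct and equally long. The graph $\Gamma$ \emph{detects} $\Ez$ if there is a continuous $f\colon2^\omega\to\R^N$ such that for every block embedding $e$, the map $f\circ e$ sends some $\Ez$-related pair to a $\Gamma$-edge. Covering is a $\Sigma^1_2$ property of the codes, and by compactness of $2^\omega$ so is detecting. Thus both are absolute.

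The theorem of \cite{distance} was preceded by low-dimensional cases \cite{geometric,three} and has a newer treatment in \cite{solovay}, again with an inaccessible. For $d=1$, coloring $\Gamma_1$ amounts to having a Vitali set. The closest earlier result there is in \cite{noetherian}: relative to an inaccessible, closed Noetherian graphs on $\sigma$-compact spaces with no infinite clique can be colored without adding a Vitali set.

For $d\geq2$ we prove more. Call a graph on an open subset of $\R^d$ \emph{curved} if its edge relation is a countable union of curved hypersurfaces (Definition~\ref{curved}). One model is optimal for all such graphs at once.

\begin{theorem}\label{main2}
Let $\Gamma$ be a $\sigma$-algebraic graph with no perfect clique. There is a model of ZF+DC in which $\Gamma$ is countably chromatic, and a curved graph is countably chromatic on some ball if and only if $\Gamma$ covers it on some ball.
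\end{theorem}

\noindent Say that $\Gamma$ \emph{yields} $\Delta$ if every model of ZF+DC with a countable coloring of $\Gamma$ has one of $\Delta$. Call a norm \emph{polynomial} if some positive integer power of it is a polynomial.

\begin{corollary}\label{norms}
\begin{enumerate}
\item Let $X,Y$ be nonzero finite-dimensional spaces with polynomial norms. The rational distance graph of $X$ yields that of $Y$ if and only if $Y$ is linearly isometric to a subspace of $X$.
\item Let $n\geq2$ and let $a,b$ be countable sets of positive reals. The graph of Euclidean distances from $a$ on $\R^n$ yields the graph of distances from $b$ on $\R^n$ if and only if finitely many dilates of $a$ cover $b\cap(0,\delta)$ for some $\delta>0$.
\end{enumerate}
\end{corollary}

\noindent So dimension is only one obstruction among many. For example, no $\Gamma_n$ yields the rational distance graph of the $\ell_4$ plane. Item (2) answers \cite[Question 1.3]{distance} for $n\geq2$. We do not treat the additional conclusion of \cite{distance} about nonmeager sets, and we leave the following open.

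\begin{question}
Is there a similar criterion when the target is a graph on $\R$ with an arbitrary countable set of distances?
\end{question}

\noindent The method is balanced forcing \cite{geometric}. Section~\ref{edges} finds all algebraic relations between the reals added by the two ends of a generic edge. Section~\ref{poset} develops the poset of \cite{distance}, from which we take the idea of reserving colors for irreducible algebraic sets. Sections~\ref{preservation} and~\ref{vitali} force with it over two substitutes for the Solovay model. The first is $L(\R)$ of a Cohen extension, as in \cite{everything}. The second comes from an iteration along a partial order, in the spirit of \cite{groszek,kanovei}. Basic semialgebraic geometry \cite{bcr} is used freely.

\section{Generic edges}\label{edges}

A \emph{field} is a real closed subfield of $\R$, and $F\gen{x}$ is the least field containing $F$ and the coordinates of $x$. Two fields are \emph{free} over a common subfield if they are algebraically independent over it. Since our fields are relatively algebraically closed in $\R$, this is equivalent to linear disjointness.

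Let $M$ be an inner model of ZFC, $K=\R\cap M$, and $K_x=\R\cap M[x]$. \emph{Generic} means Cohen generic, over $M$ unless another model is named. We use the following standard facts. A generic point of a $k$-dimensional Nash manifold over $F\subseteq K$ has transcendence degree $k$ over $F$. Given a submersion coded in $M$, a point is generic exactly when its image is generic and it is generic in its fiber over the image. Finally, if $x,y$ are mutually generic, then $K_x,K_y$ are free over $K$. Indeed, if $U\times U'$ forces $f(x)\cdot g(y)=0$ for Borel vector functions $f,g$ in $M$, then the least subspace containing the values of $f$ on a comeager part of $U$ is coded in $M$, contains $f(x)$, and is orthogonal to $g(y)$.

\begin{definition}\label{curved}
Let $d\geq2$. A Nash hypersurface $H\subseteq\R^d\times\R^d$ with normal vector $(\nu_0,\nu_1)$ is \emph{curved} if $\nu_0,\nu_1$ never vanish, the vectors $\nu_0(x,y)$ span $\R^d$ whenever $y$ ranges over a nonempty open subset of a section $H_x$, and the same holds with the coordinates exchanged.
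\end{definition}

\begin{example}\label{spheres}
For a polynomial norm on $\R^d$, $d\geq2$, and $q>0$, the hypersurface $\|x-y\|=q$ is curved. It is smooth by Euler's identity. If the normals on an open piece of a sphere did not span, the sphere would contain a segment and hence a line.
\end{example}

\begin{proposition}\label{twosteps}
Let $H,H'$ be curved. The map $(x,y,y')\mapsto(y,y')$ on the manifold $\{y\in H_x,\ y'\in H'_x\}$ is a submersion on a dense open set. So if $H,H'$ are coded in $M$, $x$ is generic, and $y\in H_x$, $y'\in H'_x$ are mutually generic over $M[x]$, then $y,y'$ are mutually generic points of $\R^d$.
\end{proposition}

\begin{proof}
The tangent space is given by $\nu_0\cdot\xi+\nu_1\cdot\eta=0=\nu_0'\cdot\xi+\nu_1'\cdot\eta'$. These equations can be solved for $\xi$ whenever $\nu_0,\nu_0'$ are linearly independent, which holds on a dense open set.
\end{proof}

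\noindent The main result of this section says that the models $M[x]$ and $M[y]$ interact algebraically only through the edge itself.

\begin{theorem}\label{algebraic}
Let $(x,y)$ be generic in a curved hypersurface $H$ coded in $M$. For every $v\in K_y^l$, the space $\{u\in K_x^l\colon u\cdot v=0\}$ has a basis in $K\gen{x}^l$.
\end{theorem}

\subsection{Regularity}

Let $\Omega\subseteq\R^d$ be open and $f\colon\Omega\to\R^s$ Borel. Let $U,U'\subseteq\Omega$ be nonempty and open. A \emph{rule} for $f$ with \emph{domain} $U$ and \emph{range} $U'$ is an identity
\[f(x)=\Phi\big(f(g_1(x,t)),\dots,f(g_n(x,t))\big)\]
valid for comeager many $(x,t)\in U\times T$. Here $T$ is a nonempty open set in a Euclidean space, $\Phi\colon\R^{sn}\to\R^s$ and $g_i\colon U\times T\to U'$ are smooth, and each $g_i(x,\cdot)$ is a submersion.

Rules can be \emph{substituted} into each other. Suppose that, in addition to the rule above, the domains of rules with range $U''$ cover a dense subset of $U'$. Given any $x\in U$, choose $t$ with all $g_i(x,t)$ in such domains and substitute. This gives a rule with range $U''$ whose domain contains $x$.

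The next proof follows J\'arai's regularity method \cite{jarai}. Substitution supplies the compactness which that method needs.

\begin{proposition}\label{regular}
Suppose that for each nonempty open $U'\subseteq\Omega$, the domains of rules with range $U'$ have dense union. Then $f$ agrees on a comeager set with a function which is smooth on a dense open set.
\end{proposition}

\begin{proof}
\emph{Continuity.} Let $f\res D$ be continuous, with $D$ comeager. Fix a rule, and let $D'$ be the comeager set of $x\in U$ for which it holds for comeager many $t$. If $x_k\in D'$ converge to $x\in U$, choose $t$ such that the rule holds at every $(x_k,t)$ and all $g_i(x_k,t),g_i(x,t)$ lie in $D$. It follows that $f(x_k)$ converges. Thus $f\res D'$ extends continuously to $U$. After changing $f$ on a meager set and passing to a dense open subset of $\Omega$, we may assume that $f$ is continuous. All rules then hold identically.

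\emph{A Lipschitz bound.} Let $C$ be a closed ball inside the domain of a rule, and let $m(\delta)$ be the modulus of continuity of $f\res C$. By convexity, $m(\lambda\delta)\leq(\lambda+1)m(\delta)$. Fix $x_0\in C$. By substitution, $x_0$ is in the domain of a rule whose range is the interior of $C$. Fix $t_0$ and a Lipschitz constant $\lambda$ for the maps $g_i$ near $(x_0,t_0)$. Write $\Phi=\Phi_0+\Phi_1$, where $\Phi_0$ is affine and $\Phi_1$ has Lipschitz constant at most $1/(2n(\lambda+1))$ near $(f(g_i(x_0,t_0)))_i$.

Integrate the rule against a smooth probability density $\psi(t)$ supported close to $t_0$. The contribution of $\Phi_0$ is smooth in $x$, as one sees by taking $g_i(x,t)$ as part of the integration variable in its $i$-th term. Hence for some $c$ and all $x,x'$ near $x_0$,
\[|f(x)-f(x')|\leq c|x-x'|+\tfrac12m(|x-x'|).\]
By compactness of $C$, $m(\delta)\leq c'\delta+m(\delta)/2$ for small $\delta$. So $f\res C$ is Lipschitz.

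\emph{Smoothness.} By Rademacher's theorem and dominated convergence, in the interior of $C$ we locally have
\[Df(x)=\sum_i\int\partial_i\Phi\big(f(g_1),\dots,f(g_n)\big)\,Df(g_i)\,\partial_xg_i\,\psi(t)\,dt.\]
After the same change of variables, the bounded factor $Df(g_i)$ does not depend on $x$, and the other factors are as regular in $x$ as $f$ is. Thus $f\in C^k$ implies $Df\in C^k$ for every $k\geq0$. So $f$ is smooth in the interior of $C$, and such interiors have dense union.
\end{proof}

\subsection{Proof of Theorem~\ref{algebraic}}

Let $P$ be the real span of the space in question, and $Q$ the real span of the vectors in $K_y^l$ orthogonal to $P$. Since $v\in Q$, the space $P$ is the largest subspace coded in $M[x]$ orthogonal to $Q$. Likewise $Q$ is the largest one coded in $M[y]$ orthogonal to $P$. Identify subspaces with their orthogonal projection matrices, and write $P=P(x)$, $Q=Q(y)$ for Borel functions in $M$. Shrink $H$ so that the two maximality statements hold at all of its generic points.

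\begin{claim}\label{span}
Let $x'$ be generic and $O\subseteq H_{x'}$ a nonempty basic open set. The least subspace $S$ containing $Q(y')$ for comeager many $y'\in O$ is $P(x')^\perp$. There are $y_1,\dots,y_l\in O$, mutually generic over any prescribed generic extension of $M[x']$, with $\sum_iQ(y_i)=P(x')^\perp$. The same holds with the coordinates exchanged.
\end{claim}

\begin{proof}
Clearly $S\subseteq P(x')^\perp$. Also, $S$ is coded in $M[x']$ and contains $Q(y')$ for $y'\in O$ generic over $M[x']$. So $S^\perp\subseteq P(x')$ by maximality. Choose the $y_i$ successively: while their span is smaller than $S$, nonmeager many choices enlarge it.
\end{proof}

\begin{claim}
The functions $P,Q$ can be taken smooth near $x,y$ respectively.
\end{claim}

\begin{proof}
By symmetry consider $P$. By Proposition~\ref{twosteps}, there are open sets $\Omega_0\ni x$ and $\Omega_1$ in $M$ such that $H_{x'}\cap H_{x''}\neq\emptyset$ for all $x'\in\Omega_0$, $x''\in\Omega_1$. Let $U\subseteq\Omega_0$ and $U'\subseteq\Omega_1$ be rational balls, and $x'\in U$ generic. Apply Claim~\ref{span} to get $y_i\in H_{x'}$, all having neighbors in $U'$. Apply it again to get neighbors $x_{ij}\in U'$ of $y_i$ with $\sum_jP(x_{ij})=Q(y_i)^\perp$.

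The configuration $(x',y_i,x_{ij})$ is generic in the manifold of such trees. In local coordinates $(x',t)$ on that manifold, $x_{ij}=g_{ij}(x',t)$ is a submersion in $t$ by Proposition~\ref{twosteps}. Selecting columns which form bases, we express $P(x')$ as a rational function of the matrices $P(x_{ij})$, regular at their actual values. By genericity this identity holds on a comeager part of a neighborhood. After a cutoff, it is a rule with range $U'$ and domain inside $U$.

The same works with $\Omega_0,\Omega_1$ exchanged. By substitution, $P\res\Omega_0$ satisfies in $M$ the assumption of Proposition~\ref{regular}.
\end{proof}

\noindent The next step, differentiation along sections, is modeled on the algebraicity arguments of CR geometry \cite{webster}.

\begin{claim}\label{entries}
The entries of $P(x)$ lie in $K_y\gen{x}$.
\end{claim}

\begin{proof}
Near $(x,y)$, write $H$ as $y=Y(x,s)$, where $s$ consists of $d-1$ coordinates of $y$ and $Y$ is Nash over $K$. Consider the columns of $Q(Y(x,s))$ and of all its partial derivatives in $s$. By the chain rule, their entries at our generic point lie in $K_y\gen{x}$. Their span $S$ is contained in $P(x)^\perp$.

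Choose columns $b_1,\dots,b_n$ forming a basis of $S$. A minor which vanishes at the generic point vanishes near it. So in a neighborhood, the $b_j$ span their own first $s$-derivatives and the columns of $Q$. Consequently their span is locally constant along $H_x$, and $S$ contains $Q(y')$ for all $y'\in H_x$ near $y$. By Claim~\ref{span}, $S=P(x)^\perp$.
\end{proof}

Now let $y'\in H_x$ be generic over $M[x,y]$, and so close to $y$ that Claim~\ref{entries} holds for it too. By Proposition~\ref{twosteps}, $K_y$ and $K_{y'}$ are free over $K$. The transcendence degree of $x$ is $d$ over $K$, $d-1$ over each of $K_y,K_{y'}$, and $d-2$ over their compositum. Counting degrees shows that $K_y\gen{x}$ and $K_{y'}\gen{x}$ are free over $K\gen{x}$. The entries of $P(x)$ lie in both fields, hence in $K\gen{x}$. \qed

\section{A coloring poset}\label{poset}

\subsection{Preliminaries}

Fix $\Gamma$, and symmetric algebraic sets $Z_0\subseteq Z_1\subseteq\cdots$ whose union, without the diagonal, is $\Gamma$. Let the real $r_0$ code their defining polynomials. From now on, all fields contain the coefficients of these. The absence of perfect cliques is used only through the following absolute consequence, which is obvious for distance graphs:
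\[\text{no infinite semialgebraic set $A$ satisfies }A\times A\subseteq Z_k.\tag{$*$}\]

A \emph{variety} is a nonempty irreducible algebraic subset of $\R^N$. It is a singleton or infinite, and we identify it with its reinterpretations in other models. For a variety $B$, let $B^F$ be the least algebraic set over $F$ containing $B$. This is a variety, because the components of an algebraic set over $F$ are over $F$. If $F_0,F_1$ are free over $F$ and $B$ is over $F_1$, then
\begin{equation}\label{free}B^{F_0}=B^F.\end{equation}
This follows from linear disjointness and the density of the $F_1$-points in $B$.

\begin{corollary}\label{closure}
If $(x,y)$ is generic in a curved hypersurface and $B$ is a variety over $K_y$, then $B^{K_x}=(B^{K\gen y})^{K\gen x}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{algebraic} to the vectors of monomials of the $K_y$-points of $B$. It shows that $B^{K_x}$ is over $K\gen x$. As $K_y$ and $K\gen{x,y}$ are free over $K\gen y$, we have $B^{K\gen y}=B^{K\gen{x,y}}\subseteq B^{K_x}$.
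\end{proof}

Algebraic sets $A,B$ are \emph{joined} if $A\neq B$ and $A\times B\subseteq Z_k$ for some $k$. If $A$ is over $F$, then $\{u\colon A\times\{u\}\subseteq Z_k\}$ is algebraic over $F$. By $(*)$, it meets $A$ in a finite set, which must then lie in $F^N$. In particular, if a variety $A$ over $F$ is joined with a variety $B$, then $A\cap B$ is a finite subset of $F^N$, and $A$ is joined with $B^F$.

\subsection{Conditions}

A \emph{color} is a pair $(O,k)$, where $O\subseteq\R^N$ is a rational open ball and $k\in\omega$.

\begin{definition}\label{condition}
A \emph{condition} $p$ consists of a field $\supp(p)$ and a nonempty set of colors $p(A)$ for each variety $A$ over $\supp(p)$, such that:
\begin{enumerate}
\item[(A)] joined varieties receive disjoint sets;
\item[(B)] for each infinite $A$ and each $k$ there is a countable closed set $D\subseteq\supp(p)^N$ such that each point of $A\setminus D$ has a neighborhood $U$ with $(O,k)\in p(A)$ for all rational balls $O\subseteq U$ meeting $A$.
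\end{enumerate}
Put $q\leq p$ if $q$ extends $p$ and $q(B)\subseteq p(B^{\supp(p)})$ for all $B$ over $\supp(q)$. Two conditions are \emph{coherent} if this last requirement holds for them in both orders.
\end{definition}

\noindent The union of a descending sequence of conditions is its greatest lower bound, since $B^F$ stabilizes along increasing chains of fields. By \eqref{free}, conditions below $p$ whose supports are free over $\supp(p)$ are coherent.

Let $F$ be a countable field and $\rho$ a map from the varieties over $F$ to $\omega$. Write $N_j(A)$ for the union of all $B$ joined with $A$ such that $\rho(B)\leq j$. Call $\rho$ a \emph{ranking} if joined singletons have different ranks and $A\cap\overline{N_j(A)}\subseteq F^N$ for all infinite $A$ and all $j$. Every injection is a ranking.

\begin{proposition}\label{countable}
Let $p_1,\dots,p_n$ be pairwise coherent conditions with supports $F_i$ contained in a countable field $F$. From any ranking of $F$ one can define a common lower bound with support $F$.
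\end{proposition}

\begin{proof}
Put $C(A)=\bigcap_ip_i(A^{F_i})$. Call $A$ \emph{old} if it is over some $F_i$, and in that case let $q(A)=C(A)=p_i(A)$. For the remaining \emph{new} varieties, let $q(A)$ consist of all $(O,k)\in C(A)$ such that $O$ meets $A$ and
\begin{equation}\label{recipe}
\begin{cases}k=\rho(A)&\text{if $A$ is a singleton,}\\
O\cap N_{\max(k,\rho(A))}(A)=\emptyset&\text{if $A$ is infinite.}\end{cases}
\end{equation}
For new $A$ all $A^{F_i}$ are infinite. So (B) for the $p_i$ shows that new singletons receive colors. Together with the definition of a ranking, it also gives (B) for $q$.

Suppose that joined $A,B$ share a color $(O,k)$. If $A$ is over $F_i$, then $A$ and $B^{F_i}$ violate (A) for $p_i$. So both are new. Two singletons would have equal ranks. If just $B$ is a singleton, then $O$ meets $B\subseteq N_k(A)$. If both are infinite and $\rho(B)\leq\rho(A)$, then $O$ meets $B\subseteq N_{\rho(A)}(A)$. Each case is impossible.
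\end{proof}

\subsection{The extension}

A \emph{small model} is a model $L[r]$ containing $r_0$, where $r$ is a real. Assume that the universe is a generic extension of $L[r_0]$ with the same $\omega_1$, in which every countable sequence of ordinals lies in a small model. Let $W=L(\R)$, a model of ZF+DC.

A small model $M$ \emph{captures} $p$ if it contains a descending $\omega_1$-sequence of countable conditions with union $p$. The sequence may be taken continuous. If in addition $\supp(p)=\R\cap M$, then $p$ is \emph{total over $M$}. Let $\PP\in W$ be the poset of all conditions captured by small models.

\begin{proposition}\label{amalgam}
Finitely many pairwise coherent conditions captured by $M$ have a common lower bound which is total over $M$. The poset $\PP$ is $\sigma$-closed.
\end{proposition}

\begin{proof}
Work in $M$, where CH holds. Let $\gen{S_\alpha\colon\alpha<\omega_1}$ be a continuous chain of countable elementary submodels of a large structure, covering the reals and containing the sequences which capture the given conditions $p_i$. The restrictions $p_i\res S_\alpha$ are conditions, descending in $\alpha$. By elementarity they are pairwise coherent for each $\alpha$.

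Build descending conditions $q_\alpha$ with support $\R\cap S_\alpha$, below all $p_i\res S_\alpha$, taking unions at limits. By elementarity, $\R\cap S_\alpha$ and $\supp(p_i)$ are linearly disjoint over $\supp(p_i)\cap S_\alpha$. So $q_\alpha$ is coherent with each $p_i\res S_{\alpha+1}$, and Proposition~\ref{countable} gives $q_{\alpha+1}$. The union is as required.

A descending $\omega$-sequence $\gen{p_n}$ in $\PP$, together with capturing sequences, is coded by countably many reals and ordinals. So it lies in a small model. With $S_\alpha$ as above, the conditions $\bigcup_np_n\res S_\alpha$ show that this model captures $\bigcup_np_n$.
\end{proof}

\noindent Thus the $\PP$-extension of $W$ satisfies ZF+DC and has no new reals. In it, $\Gamma$ is countably chromatic: give $v$ the first color in $p(\{v\})$, for any $p$ in the generic filter for which this is defined.

\section{A preservation theorem}\label{preservation}

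This section proves Theorem~\ref{main2}. Let the universe be the extension of $L[r_0]$ by $\omega_1$ Cohen reals. It is an extension of every small model $M$ by the same homogeneous forcing. Therefore statements about elements of $M$ can be expressed in $M$, and subsets of $M$ definable from elements of $M$ belong to $M$.

\begin{proposition}\label{balance}
A condition $p$ total over $M$ decides every statement of the forcing language whose parameters are definable in $W$ from elements of $M$.
\end{proposition}

\begin{proof}
Otherwise some Cohen extension $M[g]$ captures conditions below $p$ which force opposite answers, and a Cohen condition forces this. Take mutually generic $g_0,g_1$ below it. Take a condition below $p$ forcing the first answer from $M[g_0]$, and one forcing the second from $M[g_1]$. Their supports are free over $\supp(p)$, so they are compatible, a contradiction.
\end{proof}

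Let $\Delta$ be a curved graph on a ball $X\subseteq\R^d$, coded in $M$, which $\Gamma$ covers on no ball. We first thin it out. Work in $M$ and fix a countable field $F_*$ over which the hypersurfaces of $\Delta$ are defined. Enumerate the Nash embeddings $g_i\colon U_i\to\R^N$ over $F_*$ whose domains are rational balls.

Inside the $m$-th rational ball contained in $X$, choose a ball $X_m$ of diameter less than $1/(m+1)$ which, for each $i\leq m$, is contained in $U_i$ or disjoint from it. As covering fails and the $g_i$ are injective, there is an edge $(x_m,y_m)$ in $X_m$ such that
\begin{equation}\label{avoid}
(g_i(x_m),g_i(y_m))\notin\textstyle\bigcup_kZ_k\quad\text{whenever $i\leq m$ and $X_m\subseteq U_i$.}
\end{equation}
Let $H_m\subseteq X_m^2$ be a connected open neighborhood of this edge in a hypersurface of $\Delta$, semialgebraic over $F_*$, whose closure misses the diagonal. Write $x\sim y$ if $(x,y)$ or $(y,x)$ is generic in some $H_m$.

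\begin{proposition}\label{thin}
Let $x$ be generic and $f$ a Nash map over $K$ into $\R^N$, nonconstant near $x$. There is a neighborhood $U$ of $x$ such that $(f(y),f(z))\notin\bigcup_kZ_k$ whenever $y\sim z$ lie in $U$.
\end{proposition}

\begin{proof}
By genericity $f$ has constant positive rank near $x$. So it is a submersion of some ball $U\ni x$ onto a manifold $S$.

Suppose first that the rank is less than $d$, and that $(f(y),f(z))\in Z_k$ for a generic $(y,z)\in H_m\cap U^2$. This relation then holds on an open part of $H_m$. By curvedness, at some point of that part $\nu_0$ is not orthogonal to $\ker Df$. At such a point, $f\times f\colon H_m\cap U^2\to S^2$ is a submersion. So the relation holds on an open subset of $U^2$, and by analyticity on all of $U^2$. This contradicts $(*)$.

Suppose now that the rank is $d$. Write $f=h(t,\cdot)$, where $t$ is a tuple from $K$ algebraically independent over $F_*$, and $h$ is Nash over $F_*$ on a product $T\times U$ of rational balls around $(t,x)$. Shrink these so that every $h(t',\cdot)$ is an embedding. For a rational $t_0\in T$, the map $h(t_0,\cdot)$ is some $g_i$.

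Assume that $m\geq i$ and $(f(y),f(z))\in Z_k$ for a generic $(y,z)\in H_m\cap U^2$. Then $X_m\subseteq U$, and $(t,y,z)$ has full transcendence degree over $F_*$ in the connected manifold $T\times H_m$. So $(h(t',y'),h(t',z'))\in Z_k$ throughout that manifold, contradicting \eqref{avoid}. Finally, shrink $U$ so that $U^2$ misses $H_m$ for $m<i$.
\end{proof}

\begin{theorem}\label{family}
Let $p$ be total over $M$. There is an assignment, definable from parameters in $M$, of a condition $p^x\leq p$ total over $M[x]$ to each generic $x\in X$, such that $p^x,p^y$ are coherent whenever $x\sim y$.
\end{theorem}

\begin{proof}
Let $\gen{p_\alpha}\in M$ be a continuous sequence capturing $p$, with supports $F_\alpha\supseteq F_*$. We define, uniformly in $x$, descending conditions $q^x_\alpha\leq p_\alpha$ with supports $F_\alpha\gen x$, such that $q^x_\alpha,q^y_\alpha$ are coherent for $x\sim y$.

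This suffices. The union $q^x\leq p$ is captured by $M[x]$. Let $p^x$ be its first total extension in the canonical well-ordering of $M[x]$. For $x\sim y$ and $B$ over $K_y$, Corollary~\ref{closure} gives
\[p^y(B)\subseteq q^y(B^{K\gen y})\subseteq q^x\big((B^{K\gen y})^{K\gen x}\big)=p^x(B^{K_x}).\]

Take unions at limit stages. We describe the successor step; the initial step is the same with all references to $q_\alpha^x$ omitted. Write $F=F_{\alpha+1}$. The conditions $p_{\alpha+1}$ and $q^x_\alpha$ are coherent, as their supports are free over $F_\alpha$. A variety $A$ over $F\gen x$ is \emph{old} if it is over one of these two supports, and \emph{new} otherwise. Put
\[C^x(A)=p(A^F)\cap q_\alpha^x(A^{F_\alpha\gen x}).\]
If $x\sim y$ and $B$ is over $F\gen y$, then $B^{F_\alpha\gen{x,y}}=B^{F_\alpha\gen y}$ by \eqref{free}. Hence $B^{F_\alpha\gen x}=(B^{F_\alpha\gen y})^{F_\alpha\gen x}$, and coherence at stage $\alpha$ gives
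\begin{equation}\label{mono}C^y(B)\subseteq C^x(B^{F\gen x}).\end{equation}

Enumerate in $M$ the pairs $(V_j,A_j)$ of the following kind. The set $V_j$ is a rational ball. For $y\in V_j$, $A_j(y)$ is the zero set of a polynomial whose coefficients are Nash functions of $y$ over $F$, and it is a variety when $y$ is generic. Moreover, $A_j(y),A_j(z)$ are never joined singletons for $y\sim z$ in $V_j$.

By genericity and Proposition~\ref{thin}, every variety $A$ over $F\gen x$ is $A_j(x)$ for some $j$ with $x\in V_j$. Let $\rho^x(A)$ be the least such $j$. Let $N^x_j(A)$ be the union of all $A_i(y)$ joined with $A$, where $i\leq j$, $y\in V_i$, and either $y=x$ or $y\sim x$.

\begin{claim}
$A\cap\overline{N_j^x(A)}\subseteq F\gen x^N$.
\end{claim}

\begin{proof}
Fix $i\leq j$. First fix $m$ as well, and let $y$ range over the points generic over $M[x]$ in one of the two sections $Y$ of $H_m$ at $x$. Then $A_i(y)^{F\gen x}$ takes only finitely many values. To see this, partition $\{(y,u)\colon y\in Y\cap V_i,\ u\in A_i(y)\}$ into finitely many connected Nash manifolds. A polynomial over $F\gen x$ vanishing on $A_i(y)$ also vanishes on the nearby fibers, hence on every piece meeting the fiber at $y$. So the set of these pieces determines $A_i(y)^{F\gen x}$.

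Thus the contribution of each $m$, like that of $y=x$, lies in a finite union of varieties joined with $A$. This union is closed and meets $A$ inside $F\gen x^N$.

Suppose that infinitely many $m$ contribute. The corresponding points $y$ tend to $x$. So $x\in V_i$ by genericity, and all remaining limit points lie in $A_i(x)$. It is enough to show that $A\cap A_i(x)$ is finite. If not, it contains a point of $F\gen x^N\setminus F^N$. This point is $f(x)$ for a nonconstant Nash map $f$ over $F$, with $f(y)\in A_i(y)$ near $x$. By Proposition~\ref{thin}, $A_i(y)$ is not joined with $A$ when $y\sim x$ is close to $x$, a contradiction.
\end{proof}

For new $A$, define $s^x(A)$ by the recipe \eqref{recipe} from $C^x,\rho^x,N^x_j$. As in Proposition~\ref{countable}, these sets are nonempty and satisfy (B). The same three cases show that
\begin{equation}\label{primary}
s^x(A)\cap s^y(B)=\emptyset\quad\text{if $A,B$ are joined and $y=x$ or $y\sim x$.}
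\end{equation}
Let $q^x_{\alpha+1}(A)=C^x(A)$ for old $A$. For new $A$ let
\[q^x_{\alpha+1}(A)=s^x(A)\cup\bigcup\{s^y(B)\colon y\sim x,\ B\text{ is new over }F\gen y,\ B^{F\gen x}=A\}.\]
By \eqref{mono}, this is a subset of $C^x(A)$. If $y$ contributes a color to this union, then so do all nearby points of its section which are generic over $M[x]$. So a contributor can be chosen generic over any given small model containing $M[x]$.

To verify (A), suppose that joined $A,A'$ share a color. As before, both must be new. By \eqref{primary}, the color is in neither $s^x(A)$ nor $s^x(A')$. So it is contributed by $B\subseteq A$ at $y\sim x$ and by $B'\subseteq A'$ at $y'\sim x$. Choose $y,y'$ mutually generic over $M[x]$. By Proposition~\ref{twosteps}, $F\gen y$ and $F\gen{y'}$ are free over $F$. From $B\times B'\subseteq Z_k$ and \eqref{free} we get $B^F\times B'\subseteq Z_k$, and then $B^F\times B'^F\subseteq Z_k$. These two infinite varieties are joined and share a color in $p$, which is impossible.

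To verify coherence, let $x\sim y$, $\gamma\in q^y_{\alpha+1}(B)$, and $A=B^{F\gen x}$. If $A$ is old, then $\gamma\in q^x_{\alpha+1}(A)$ by \eqref{mono}. Suppose that $A$ is new. Then so is $B$, because $F\gen x$ and $F_\alpha\gen{x,y}$ are free over $F_\alpha\gen x$. If $\gamma\in s^y(B)$, we are done. Otherwise $\gamma$ is contributed by some $B'$ at $z\sim y$ with $B'^{F\gen y}=B$, where $z$ may be taken generic in its section over $M[x,y]$. Then $B'^{F\gen{x,y}}=B$ by \eqref{free}. So $A=B'^{F\gen x}=B'^F$ by Proposition~\ref{twosteps}, and $A$ is old after all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Use the $\PP$-extension of $W$. If maps $f_i$ witness covering on a ball and $c$ colors $\Gamma$, then $x\mapsto(c(f_i(x)))_i$ colors $\Delta$ on that ball. This direction holds in every model.

Conversely, suppose that $\Gamma$ covers $\Delta$ on no ball, yet $p$ forces that $\tau$ colors $\Delta$ on a ball $X$ with natural numbers. Choose a small model $M$ which captures $p$, contains codes for $\Delta$ and $X$, and contains parameters defining $\tau$. Strengthen $p$ to be total over $M$ and apply Theorem~\ref{family}. By Proposition~\ref{balance}, each $p^x$ decides $\tau(x)$. The value is uniformly definable in $M[x]$, so it is constant on the generic points of some rational ball. This ball contains a pair $x\sim y$. A common lower bound of $p^x,p^y$ forces a monochromatic edge, a contradiction.
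\end{proof}

\section{Vitali sets}\label{vitali}

The relation $\Ez$ and the Vitali equivalence relation are Borel embeddable into each other \cite{djk}. So $\Gamma_1$ is countably chromatic exactly when $2^\omega$ is a countable union of partial $\Ez$-transversals.

\subsection{Block embeddings}

The first proposition adapts the Glimm--Effros construction.

\begin{proposition}[ZF+DC]\label{positive}
If $\Gamma$ detects $\Ez$ and is countably chromatic, then $\Gamma_1$ is countably chromatic.
\end{proposition}

\begin{proof}
Let $f$ witness detection and let $c$ color $\Gamma$. Write $\Gamma$ as an increasing union of closed sets $G_n$, with $G_0=\emptyset$. Call a subset of $2^\omega$ \emph{large} if it is not a countable union of partial transversals, and suppose that $2^\omega$ is large. We construct strings $\sigma^0_n,\sigma^1_n$ and large sets $B_n$ such that the points
\[f(\sigma_0^{s(0)}\cdots\sigma_{n-1}^{s(n-1)}z),\qquad s\in2^n,\]
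have a common color if $z\in B_n$, and include no $G_n$-related pair for any $z\in2^\omega$.

Start with $B_0=2^\omega$. Given $B_n$, there are distinct strings $\sigma,\sigma'$ of equal length such that $B=\{z\colon\sigma z,\sigma'z\in B_n\}$ is large. Otherwise, deleting countably many sets which are not large would turn $B_n$ into a partial transversal. For $z\in B$ the resulting $2^{n+1}$ points have one color. So some initial segment $\pi$ of $z$ guarantees that they include no $G_{n+1}$-related pair. Choose such a $\pi$ for which $B_{n+1}=\{z\colon\pi z\in B\}$ is large, and put $\sigma_n^0=\sigma\pi$, $\sigma_n^1=\sigma'\pi$. The resulting block embedding contradicts the choice of $f$.
\end{proof}

For the rest of the section, $\Gamma$ does not detect $\Ez$. To \emph{refine} a block embedding $e$ is to replace it with $e\circ e'$ for another block embedding $e'$. Every nonmeager Borel set contains the range of a block embedding. So by refining, we can make a given Borel function continuous, make a countably valued one constant, and ensure that one with values in $\R^N$ sends no $\Ez$-related pair to an edge.

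\begin{proposition}\label{fusion}
For $j\in\omega$, let $A_j(y)$ be the zero set of a polynomial depending in a Borel way on $y\in2^\omega$. After composing all $A_j$ with a suitable block embedding:
\begin{enumerate}
\item if $y\mathrel\Ez y'$ and $y\res j=y'\res j$, then $A_j(y),A_j(y')$ are not joined singletons;
\item if $u\in A_j(y)$ lies in the closure of the union of those $A_i(y')$, $y'\mathrel\Ez y$, which are joined with $A_j(y)$, then $A_j(y)\times\{u\}\subseteq Z_m$ for some $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
At stage $k$, the first $k$ pairs of blocks are fixed and we have a block embedding $e_k$ for the tail. For $s\in2^k$ write $A_j^s(z)=A_j(\sigma_0^{s(0)}\cdots\sigma_{k-1}^{s(k-1)}e_k(z))$. Refine $e_k$ finitely many times so that, for all $i,j\leq k$ and $s,t\in2^k$:
\begin{enumerate}
\item[(a)] the polynomial of $A_j^s(z)$ has constant degree and is continuous in $z$;
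\item[(b)] $A^s_k(z),A^s_k(z')$ are not joined singletons for $z\mathrel\Ez z'$;
\item[(c)] there is a finite list of Borel functions $f$ with $f(z)\in A_j^s(z)\cap A_i^t(z)$ such that, for all $z,z'$, each point of $A^s_j(z)\cap A^t_i(z')$ of norm at most $k$ is within $1/(k+1)$ of some $f(z)$;
\item[(d)] none of these functions sends an $\Ez$-related pair to an edge.
\end{enumerate}
Only (c) needs comment. By compactness, for each $z$ there are finitely many points and a rational $\delta>0$ which work whenever the coefficients of $A_i^t(z')$ are $\delta$-close to those of $A^t_i(z)$. Make $\delta$ and the number of points constant, choose the points semialgebraically in the coefficients, and refine until the coefficients vary by less than $\delta$. End the stage by fixing the first pair of blocks of $e_k$. All four properties survive later refinements.

Item (1) follows from (b). For (2), let $u=\lim u_n$, where $u_n\in A_i(y_n)$, $y_n\mathrel\Ez y$, and $A_i(y_n)$ is joined with $A_j(y)$. We may assume that $y_n\to y^*$, so $u\in A_i(y^*)$ by (a). For large $k$, take $s=y\res k$ and $t=y^*\res k$. Let $D_k$ be the set of values $f(z)$ from (c), where $z$ is the tail corresponding to $y$. Then $u$ is within $1/(k+1)$ of $D_k$.

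For large $n$, the point $y_n$ extends $t$ and its tail $z_n$ is $\Ez$-related to $z$. The points $f(z)\in A_j(y)$ and $f(z_n)\in A_i(y_n)$ are equal or adjacent, so equal by (d). Thus $D_k\subseteq A_j(y)\cap A_i(y_n)$ for all large $n$. These intersections are finite members of one semialgebraic family, so their sizes are bounded. Hence the union of the $D_k$ is finite and contains $u$. So $u$ belongs to some $A_i(y_n)$, which proves (2).
\end{proof}

\subsection{The ambient model}

We iterate a version of $\Ez$-forcing \cite{idealized} along a homogeneous partial order. Work in $L[r_0]$. Build a well-founded partial order $I$ in which every set $I_{<i}$ of predecessors is countable, and every countable initial segment is $I_{<i}$ for exactly $\aleph_1$ many $i$. If $S\subseteq T$ are countable initial segments, a recursion on rank gives an automorphism $\pi$ of $I$ fixing $S$ pointwise with $\pi(T)\cap T=S$.

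Let $\Sq$ consist of the self-maps of $(2^\omega)^I$ of the form
\[e(z)_i=e_i(z\res I_{<i})(z_i).\]
Here each $e_i$ assigns block embeddings to points, with every block a locally constant function of the point, and all but countably many $e_i$ are constantly the identity. These maps are injective and closed under composition. Order them by $e\circ e'\leq e$. For an initial segment $S$, the maps which are trivial outside $S$ form a complete suborder $\Sq_S$, with restriction as a projection. A generic filter determines a point $\bar x$, the only one in the ranges of all its members.

\begin{proposition}\label{reading}
Let $S$ be an initial segment of $I$ and $\nu$ an $\Sq_S$-name for an $\omega$-sequence of ordinals. Densely many $e\in\Sq_S$ force $\nu=g(e^{-1}(\bar x))$ for some continuous ground model function $g$ of countably many coordinates in $S$.
\end{proposition}

\begin{proof}
For finite $J\subseteq S$ and $s\in(2^k)^J$, let $[s]\in\Sq_S$ prefix $s_i$ to coordinate $i$, for each $i\in J$. The conditions $e\circ[s]$, $s\in(2^k)^J$, are predense below $e$. Indeed, by continuity any $e'$ composed with sufficiently many long prefixes factors through some $[s]$.

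Call $h$ \emph{$(J,k)$-fixing} if for $i\in J$ the first $k$ pairs of blocks of $h_i$ are always $\gen0,\gen1$. Then each $h\circ[s]$ has the form $[s]\circ h'$. Conversely, given $s$ and $h'$, there is a $(J,k)$-fixing $h$ with $h\circ[s]=[s]\circ h'$. To define $h_i(w)$, check the clopen condition that $w=[s](z)\res I_{<i}$ for some $z$. If it fails, use the identity. If it holds, use $h'_i(z\res I_{<i})$, acting past the first $k$ bits in case $i\in J$. Treating the finitely many $s$ in turn, for any $e$ and dense open $D$ we get a $(J,k)$-fixing $h$ with all $e\circ h\circ[s]$ in $D$.

Now choose $(J_n,k_n)$-fixing maps $h_n$ such that $e\circ h_0\circ\dots\circ h_n\circ[s]$ decides $\nu(n)$ for all $s\in(2^{k_n})^{J_n}$. Let $k_n$ strictly increase, and let $J_n$ increase to cover all coordinates used. Take $J_{n+1},k_{n+1}$ so large that, for $m\leq n$ and $i\in J_n$, the first $n$ pairs of blocks of $(h_m\circ\dots\circ h_n)_i$ depend only on the first $k_{n+1}$ bits of the coordinates in $J_{n+1}$. These blocks never change afterwards. So each composition $h_m\circ h_{m+1}\circ\cdots$ converges to a $(J_m,k_m)$-fixing map $h^*_m$, and $h_m^*=h_m\circ h^*_{m+1}$. Every $e\circ h_0^*\circ[s]$ with $s\in(2^{k_n})^{J_n}$ decides $\nu(n)$, as required.
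\end{proof}

\noindent From now on the universe is the $\Sq$-extension. By the proposition, it satisfies the assumptions of Section~\ref{poset}, and every real belongs to $M_S=L[r_0,\bar x\res S]$ for some countable initial segment $S$.

\begin{proposition}\label{balance2}
The statement of Proposition~\ref{balance} holds here for each $M=M_S$.
\end{proposition}

\begin{proof}
First, if $T\cap T'=S$, then the reals of $M_T$ and $M_{T'}$ are free over those of $M_S$. Let $u\in M_T$ and $v\in M_{T'}$ be orthogonal vectors. Some $e$ in the generic filter forces this, and forces $u=f(z\res T)$ and $v=g(z\res T')$, where $z=e^{-1}(\bar x)$ and $f,g$ are continuous. Then $f\cdot g=0$ identically. The span of $\{f(z')\colon z'\res S=z\res S\}$ is coded in $M_S$, contains $u$, and is orthogonal to $v$. This gives linear disjointness.

Now suppose that $e\in\Sq_T$ forces that $M_T$ captures conditions $q,q'\leq p$ giving opposite answers, where $S\subseteq T$. Take $\pi$ fixing $S$ with $\pi(T)\cap T=S$. It fixes the names for $p$ and for the parameters. The conditions $e,\pi(e)$ agree on $S$, so together they form a common lower bound. This bound forces $q$ and $\pi(q')$ to be coherent, hence compatible, a contradiction.
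\end{proof}

\begin{theorem}\label{novitali}
In the $\PP$-extension of $W$, the graph $\Gamma_1$ is not countably chromatic.
\end{theorem}

\begin{proof}
Suppose that $p$ forces $\tau\colon2^\omega\to\omega$ to be injective on $\Ez$-classes. We may assume that $p$ is total over $M=M_S=L[r]$ and that $\tau$ is definable from elements of $M$. Pick $i$ with $I_{<i}=S$ and let $x=\bar x_i$. Proposition~\ref{reading} has two consequences.

First, every real of $M[x]$ is the image of $x$ under a Borel function in $M$. Second, if $D\in M$ contains a refinement of every block embedding in $M$, then $x$ is in the range of a member of $D$. Indeed, given $e\in\Sq$, take an $\Sq_S$-name for $e'$ such that $e_i(e^{-1}(\bar x)\res S)\circ e'\in D$, read it continuously, and use it to refine the $i$-th component.

Call an element of $M[x]$ \emph{invariant} if it is ordinal definable there from $r$ and the $\Ez$-class $[x]$.

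\begin{claim}
Every countable invariant field $F$ has an invariant ranking.
\end{claim}

\begin{proof}
Enumerate the varieties over $F$ as $A_j(x)$, using a sequence of Borel functions in $M$. There is a block embedding $e\in M$ as in Proposition~\ref{fusion} with $x$ in its range. The conclusions of that proposition persist by absoluteness. Let $\rho(A)$ be the least code of a pair $(j,y\res j)$ such that $e(y)\in[x]$ and $A=A_j(e(y))$. Items (1) and (2) give the two requirements on a ranking.
\end{proof}

Enumerate the Borel functions of $M$ as $\gen{f_\beta\colon\beta<\omega_1}$, and let $F'_\alpha$ be the field generated by $\{f_\beta(y)\colon\beta<\alpha,\ y\in[x]\}$. This is an invariant continuous chain of countable fields with union $K_x$. Let $\gen{p_\alpha}\in M$ be a continuous sequence capturing $p$, with supports $F_\alpha$. Consider the $\alpha$ such that $F'_\alpha\cap K=F_\alpha$ and $F'_\alpha,K$ are free over $F_\alpha$. They form an invariant closed set, which is unbounded by an elementary submodel argument.

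Along this set, build descending conditions $q_\alpha\leq p_\alpha$ with supports $F_\alpha'$. Take unions at limits. At other stages apply Proposition~\ref{countable}, with the first invariant ranking, to $p_\alpha$ and the preceding condition if there is one; these are coherent by freeness. The union $q\leq p$ is total over $M[x]$ and invariant.

By Proposition~\ref{balance2} for $S\cup\{i\}$, we have $q\Vdash\tau(x)=n$ for some $n$. Let $e$ in the generic filter force this statement, with $q$ given by its invariant definition. Let $\varphi\in\Sq$ flip the first bit of coordinate $i$. The map $e\circ e'\mapsto e\circ\varphi\circ e'$ is an automorphism of $\Sq$ below $e$. It produces another generic filter containing $e$, with the same extension and the same restriction to $S$, whose $i$-th real $x'$ lies in $[x]\setminus\{x\}$. The objects $q$ and $\tau$ are unchanged. So $q\Vdash\tau(x')=n$ as well, a contradiction.
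\end{proof}

\section{The distance graphs}

\begin{proof}[Proof of Theorem~\ref{main}]
For $d=1$, combine Proposition~\ref{positive} and Theorem~\ref{novitali}. For $d\geq2$, the graph $\Gamma_d$ is curved by Example~\ref{spheres}, so Theorem~\ref{main2} gives the model when covering fails. When covering holds, any coloring of $\Gamma$ colors $\Gamma_d$ on a ball, and by translation on all of $\R^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{norms}]
Sufficiency follows by pulling back a coloring along the isometry or the dilations. For necessity we may assume that the target has dimension at least two. By Theorem~\ref{main2}, there are embeddings $f_i$ witnessing covering on a ball $U$.

For each sufficiently small target distance $q$, the manifold $\{(x,y)\in U^2\colon\|x-y\|=q\}$ is connected. By the Baire category theorem and analyticity, there are $i$ and a source distance $q'$ such that $\|f_i(x)-f_i(y)\|=q'$ on all of it. Suppose that $i$ serves a sequence of distances $q\to0$. Passing to the limit, we get $\lambda_i>0$ with $\|Df_i(x)w\|=\lambda_i\|w\|$ for all $x\in U$ and all $w$.

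In (1) such an $i$ exists, and $\lambda_i^{-1}Df_i(x)$ is the desired isometry. In (2) each such $f_i$ is a Euclidean similarity, so the distances it serves belong to $\lambda_i^{-1}a$. The distances served by the other indices are bounded away from zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{everything} J. Brendle, F. Castiblanco, R. Schindler, L. Wu, L. Yu, A model with everything except for a well-ordering of the reals, arXiv:1809.10420.
\bibitem{djk} R. Dougherty, S. Jackson, A. Kechris, The structure of hyperfinite Borel equivalence relations, \emph{Trans. Amer. Math. Soc.} 341 (1994).
\bibitem{groszek} M. Groszek, T. Jech, Generalized iteration of forcing, \emph{Trans. Amer. Math. Soc.} 324 (1991).
\bibitem{jarai} A. J\'arai, On regular solutions of functional equations, \emph{Aequationes Math.} 30 (1986).
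\bibitem{kanovei} V. Kanovei, On non-wellfounded iterations of the perfect set forcing, \emph{J. Symbolic Logic} 64 (1999).
\bibitem{komjath} P. Komj\'ath, A decomposition theorem for $\R^n$, \emph{Proc. Amer. Math. Soc.} 120 (1994).
\bibitem{geometric} P. Larson, J. Zapletal, \emph{Geometric Set Theory}, Amer. Math. Soc., 2020.
\bibitem{schmerl} J. Schmerl, Avoidable algebraic subsets of Euclidean space, \emph{Trans. Amer. Math. Soc.} 352 (2000).
\bibitem{webster} S. Webster, On the mapping problem for algebraic real hypersurfaces, \emph{Invent. Math.} 43 (1977).
\bibitem{idealized} J. Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.
\bibitem{three} J. Zapletal, Coloring the distance graph in three dimensions, arXiv:2103.02757.
\bibitem{distance} J. Zapletal, Coloring the distance graphs, arXiv:2201.00275.
\bibitem{noetherian} J. Zapletal, Coloring closed Noetherian graphs, arXiv:2203.02316.
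\bibitem{solovay} J. Zapletal, Independence relations in the Solovay model II, arXiv:2606.27011.
\end{thebibliography}

\end{document}
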